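\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Linear Orders in Distal Metric Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every noncompact distal metric structure interprets a dual linear continuum, on a type-definable set and over finitely many parameters.
The dual linear continuum, which Anderson and Ben Yaacov gave as an example of a distal metric structure, is therefore present in all the other noncompact examples.
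It takes the place that a linear order has in Simon's theorem on unstable NIP theories.

That theorem does not extend to all NIP metric structures: we show that no randomization interprets a dual linear continuum, although the randomization of a dense linear order is NIP and unstable.
In the distal case, we use concentration of measure to isolate a single direction of instability, and then show that this direction is linearly ordered.
\end{abstract}

\maketitle

\section{Introduction}
Instability in model theory is witnessed by orders.
Shelah showed that an unstable NIP theory defines a partial order with infinite chains, and he and Hrushovski, among others, asked whether a linear order can be found instead.
Simon \cite{simon_linear} proved that every such theory has an infinite $\bigvee$-definable linear quasi-order over finitely many parameters.
In particular, this applies to the infinite distal structures of \cite{simon_distal}, the NIP structures with no stable part.
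So the orders seen in the familiar distal structures are there for a reason.

Distality was carried over to continuous logic in \cite{anderson}, and Anderson and Ben Yaacov \cite{AB} gave examples of distal metric structures.
The most unexpected of these is the \emph{dual linear continuum} $M_L$, the space of continuous nondecreasing surjections from a linear continuum $L$ onto $[0,1]$.
It is built from a linear order, but the points of that order are not among its elements.
Indeed, it has Hanson's property $\star$, so it interprets no infinite discrete structure at all \cite{AB,hanson}.
Ben Yaacov \cite{no_trans} had observed that $M_{[0,1]}$ satisfies continuous versions of the axioms of a linear order, and Anderson and Bejarano \cite{metric_orders} have since developed a theory of metric structures that come equipped with a linear order.
These works start from an order.
We ask whether a distal metric structure must contain one, and in what form.
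The answer is that it must, and that the example of \cite{AB} is the form it takes.

\begin{mainthm}
Let $T$ be a complete distal theory in continuous logic, with a sort that is not compact.
Then $T$ interprets a dual linear continuum on a type-definable set, over finitely many parameters.
\end{mainthm}

As dual linear continua are themselves distal and noncompact, their theory is least among the noncompact distal theories for this kind of interpretation.
For discrete $T$, the theorem can be deduced from Simon's.
The obstacle in continuous logic is that a change in the value of a formula may be the sum of arbitrarily many small changes, each governed by a different order.
Then no single order need be visible.
This happens in randomizations, where the conclusion of the theorem is false, so distality cannot be weakened to NIP and instability.

In Section \ref{sec_arrays}, we set up indiscernible arrays whose entries have many distant conjugates over each other.
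In Section \ref{sec_conc}, we show that in a distal theory such an array always has one coordinate of large influence, with a bound independent of its dimension.
The proof combines Talagrand's inequality \cite{talagrand} with a bound on block sensitivity, in the sense of Nisan \cite{nisan}.
Ramsey-theoretic obstructions for two-valued relations on Hamming spaces appear in \cite{BKT}.

Section \ref{sec_grids} turns this coordinate into a two-valued comparison, and separates it from all other directions of instability.
The separation uses a maximal family of mutually indiscernible sequences.
This idea is Simon's \cite{simon_linear}, and goes back to the op-dimension of Guingona and Hill \cite{GH}.
In Section \ref{sec_orders}, we show that a failure of linearity could be nested inside itself to contradict NIP, and obtain a type-definable interval order.
Section \ref{sec_dlc} builds a dual linear continuum from any such order, which proves the theorem, and draws a consequence for automorphism groups.

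Finally, in Section \ref{sec_non}, we show that randomizations interpret no dual linear continuum.
We also give an obstruction to distal expansions that depends only on the metric, and covers the Banach structures of \cite{AB}.

We follow \cite{mtfms} for continuous logic, \cite{randomVC} for NIP, and \cite{anderson} for distality.

\section{Thick Types and Arrays}\label{sec_arrays}
We work in a monster model of a complete theory $T$.
Parameter sets are small, formulas take values in $[0,1]$, and the terms of a sequence may be infinite tuples.
A \emph{gap} in a dense linear order is a partition into a nonempty initial segment with no last element and a nonempty final segment with no first element.
The automorphisms of $\Q$ act transitively on its gaps.

\begin{fact}[\cite{randomVC}]\label{fact_nip}
Suppose $T$ is NIP, and fix a formula $\phi(x;y)$ and $\gamma>0$.
There is a bound on the $k$ for which there are a real $u$, tuples $a_1,\dots,a_k$, and $(b_S : S\subseteq\{1,\dots,k\})$ with $\phi(a_i;b_S)\le u$ for $i\in S$ and $\phi(a_i;b_S)\ge u+\gamma$ for $i\notin S$.
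The same holds with $x$ and $y$ exchanged.
There is also a bound on the number of times $\phi(x;b)$ can alternate across an interval of length $\gamma$ along an indiscernible sequence.
\end{fact}

\begin{defn}
An NIP theory is \emph{distal} if whenever $I_1+b+I_2$ is an indiscernible sequence, with $I_1$ and $I_2$ indexed by $\Q$, and $I_1+I_2$ is indiscernible over a set $D$, the sequence $I_1+b+I_2$ is also indiscernible over $D$.
\end{defn}

A distal theory has no nonconstant totally indiscernible sequence \cite[Section 5]{AB}.
Apart from this, we use distality only through the following lemma.

\begin{lem}\label{lem_insert}
Suppose $T$ is distal.
\begin{enumerate}
\item Let $(a_i:i\in I)$ be indiscernible, and let $I_0\subseteq I$ contain copies of $\Q$ below and above each element of $I$.
If $(a_i:i\in I_0)$ is indiscernible over $D$, then so is $(a_i:i\in I)$.
\item Let $(a^\alpha_i:i\in\Q)$, for $\alpha<\mu$, be mutually indiscernible.
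If the sequence whose $i$th term is $(a^\alpha_i:\alpha<\mu)$ is indiscernible over $D$, then the given sequences are mutually indiscernible over $D$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take an increasing $k$-tuple of terms.
On each side of it, choose a $\Q$-indexed sequence of successive increasing $k$-tuples from $I_0$.
Distality, applied to the resulting sequence of $k$-tuples, shows that the given tuple has the same type over $D$ as those from $I_0$.

For (2), take an increasing $k$-tuple from each of finitely many of the sequences, and regard these together as one block.
On each side of it, choose a $\Q$-indexed sequence of blocks in which all of the sequences use the same indices.
The sequence of blocks is indiscernible, and we conclude in the same way.
\end{proof}

Consider a family of tuples indexed by finitely many infinite linear orders, each tuple carrying at most one index from each order.
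Call it \emph{indiscernible over $D$} if the type over $D$ of a finite part depends only on how the indices of that part are arranged within each order.
By the product Ramsey theorem and compactness, we can replace any such family by one that is indiscernible over $D$, with any index orders we like.
Each closed condition over $D$ that held of all finite parts with a given arrangement is preserved.
We call this \emph{extraction}.
An \emph{array} is a family indexed by a product of linear orders.

\begin{defn}
Let $r<s$.
We say that $x$ has a $(\phi,r,s)$-\emph{jump} at a gap of a sequence $(y_i)$ if $\phi(x;y_i)\le r$ before the gap and $\phi(x;y_i)\ge s$ after it.
Its \emph{size} is $s-r$.
\end{defn}

If $x$ has jumps in several mutually indiscernible sequences, automorphisms can move the gaps independently to either side of one chosen term in each.
So by Fact \ref{fact_nip}, for given $\phi$ and $\gamma>0$, there is a bound on the number of mutually indiscernible sequences in which one $x$ has a $\phi$-jump of size at least $\gamma$.

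From here to the end of Section \ref{sec_orders}, $T$ is distal and has a noncompact sort.
We fix $\varepsilon>0$ such that this sort has infinitely many elements at pairwise distance at least $\varepsilon$.
The letter $x$ always refers to this sort.

\begin{defn}
An element $x$ is \emph{thick} over $D$ if $\tp(x/D)$ has infinitely many realizations at pairwise distance at least $\varepsilon$.
\end{defn}

Thickness is a type-definable condition on $x$ and an enumeration of $D$, and it passes to subsets of $D$.
By extraction, there are thick elements over every set.
If $x$ is thick over $x'$, then $d(x,x')\ge\varepsilon/2$.

\begin{lem}\label{lem_array}
Let $S^1,\dots,S^n$ be $\Q$-indexed sequences, mutually indiscernible over $A$, each with a marked gap.
Let $x$ be thick over $AS^1\dots S^n$, and let $I$ be a dense linear order.
Then there is an array $\bigl((x_t,\tilde S^1_{t_1},\dots,\tilde S^n_{t_n}):t\in I^n\bigr)$, indiscernible over $A$, with the following properties.
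\begin{enumerate}
\item Finite parts of $(\tilde S^1,\dots,\tilde S^n)$ have the same types over $A$ as the corresponding parts of $(S^1,\dots,S^n)$.
\item We have $x_t\equiv_A x$, and each jump of $x$ at the marked gap of $S^j$ is a jump of $x_t$ between $(\tilde S^j_i:i<t_j)$ and $(\tilde S^j_i:i>t_j)$.
\item Each $x_t$ is thick over $A\tilde S^1\dots\tilde S^n\cup\{x_u:u\ne t\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $N$.
Automorphisms over $A$ move the marked gaps independently.
So for each $t\in\{1,\dots,N\}^n$ there is an infinite sequence $B_t$ of realizations of $\tp(x/A)$, at pairwise distance at least $\varepsilon$, each having the jumps of $x$ at a gap of $S^j$ between $t_j$ and $t_j+1$, for every $j$.
By extraction, we may take the $B_t$ to be mutually indiscernible over $AS^1\dots S^n$.
Let $x_t$ be the first term of $B_t$.
The finite array $(x_t,S^1_{t_1},\dots,S^n_{t_n})$ and all its subarrays satisfy (1)--(3).
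These are closed conditions, so we can let $N$ grow and extract.
\end{proof}

\section{Concentration}\label{sec_conc}
We now show that an array whose entries are far apart cannot consist only of directions with small effect.

\begin{fact}[{\cite[Theorem 4.1.1]{talagrand}}]\label{fact_tal}
Let $\Omega$ be a product of $n$ finite probability spaces, and let $E\subseteq\Omega$ have positive measure.
For $z\in\Omega$, let $c(z)$ be the minimum, over probability measures $\nu$ on $E$, of $\sum_{j\le n}\nu\{z':z'_j\ne z_j\}^2$.
Then $\Prob(c>C)\le e^{-C/4}/\Prob(E)$ for all $C>0$.
\end{fact}

\begin{lem}\label{lem_blocks}
For all $k\ge1$ and $\gamma,\tau>0$, there is $\delta>0$ such that the following holds.
Let $\Omega$ be a finite product of finite probability spaces, and let $f:\Omega\to\R$ change by at most $\delta$ when one coordinate changes.
Suppose that $\Prob(|f(z)-f(z')|>4\gamma)>\tau$ for independent $z,z'$.
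Then there are $z,z^1,\dots,z^k\in\Omega$ such that the sets $\{j:z^i_j\ne z_j\}$ are pairwise disjoint, and either $f(z^i)\le f(z)-\gamma$ for all $i$, or $f(z^i)\ge f(z)+\gamma$ for all $i$.
\end{lem}
\begin{proof}
Choose $C>0$ with $2e^{-C/4}\le\tau/4$, and let $\delta=\gamma/(k^2C)$.
If $u$ is a median of $f$, then $\Prob(|f-u|>2\gamma)>\tau/2$.
Replacing $f$ by $-f$ if needed, assume that $\Prob(f>u+2\gamma)>\tau/4$.
Apply Fact \ref{fact_tal} to $E=\{f\le u\}$.
We obtain $z$ with $f(z)>u+2\gamma$, and a probability measure $\nu$ on $E$ with $\sum_j\nu\{z':z'_j\ne z_j\}^2\le C$.

Sample $z^1,\dots,z^k$ independently from $\nu$.
The expected number of coordinates in which at least two of them differ from $z$ is at most $k^2C$, so fix an outcome with at most that many.
In each $z^i$, reset these coordinates to agree with $z$.
The sets of differences are now disjoint, and $f(z^i)\le u+\delta k^2C=u+\gamma$ for all $i$.
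\end{proof}

\begin{prop}\label{prop_influence}
For each $\rho>0$, there are $m\ge2$, a finite set $\Theta$ of formulas $\phi(x^1;x^2,\dots,x^m)$, and $\eta>0$ with the following property.
Let $n\geq 1$, and let $(x_t:t\in(0,1)^n)$ be an indiscernible array with $d(x_t,x_u)\ge\rho$ whenever $t$ and $u$ differ in every coordinate.
Then there are $\phi\in\Theta$, indices $t^1,\dots,t^m$ that differ pairwise in every coordinate, and $j\le n$ and $i\ge2$, such that $t^1_j$ and $t^i_j$ are adjacent among $t^1_j,\dots,t^m_j$, and exchanging these two numbers changes $\phi(x_{t^1};x_{t^2},\dots,x_{t^m})$ by more than $3\eta$.
\end{prop}
\begin{proof}
There is no totally indiscernible sequence with terms at distance at least $\rho$.
By compactness, there are $m$, a finite set $\Theta$ of formulas in $m$ variables, and $\gamma>0$ such that
\begin{equation}\label{eq_asym}
\begin{minipage}{0.85\linewidth}
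on each $m$-tuple of elements at pairwise distance at least $\rho$, some permutation of the tuple changes some $\phi\in\Theta$ by more than $8m\gamma$.
\end{minipage}
\end{equation}
We close $\Theta$ under permutations of the variables.
Let $k$ exceed the bounds of Fact \ref{fact_nip} for $\gamma$ and all $\phi\in\Theta$.
Choose $\tau>0$ with $|\Theta|\,m!\,m\tau<1$, take $\delta$ from Lemma \ref{lem_blocks}, and put $\eta=\delta/(3m)$.
Suppose that some array fails the conclusion.

Fix $\phi\in\Theta$ and indices $t^2,\dots,t^m$ that differ pairwise in every coordinate, and write $y=(x_{t^2},\dots,x_{t^m})$.
In coordinate $j$, these indices cut $(0,1)$ into $m$ intervals.
Let $\Omega_j$ be the set of those intervals, weighted by length and identified with $\{1,\dots,m\}$ in order.
By indiscernibility, for almost all $t$ we have $\phi(x_t;y)=f(z)$, where $z\in\prod_j\Omega_j$ records the position of $t$ relative to the indices of $y$.
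By assumption, changing one coordinate changes $f$ by at most $3m\eta=\delta$.

We claim that $\Prob(|f(z)-f(z')|>4\gamma)\le\tau$.
If not, take $z,z^1,\dots,z^k$ from Lemma \ref{lem_blocks}, and put $E_i=\{j:z^i_j\ne z_j\}$.
Choose $t$ with position $z$, and $u^i$ with position $z^i$ agreeing with $t$ outside $E_i$.
Given $S\subseteq\{1,\dots,k\}$, modify the indices of $y$ as follows.
In each coordinate $j\in E_i$ with $i\notin S$, move $t^2_j,\dots,t^m_j$, keeping their order, so that $t_j$ and $u^i_j$ both lie in the $z_j$th interval.
Leave the other coordinates alone, and call the resulting tuple $y_S$.
As the $E_i$ are disjoint, the position of $u^i$ relative to $y_S$ is $z^i$ for $i\in S$, and $z$ for $i\notin S$.
Thus $\phi(x_{u^i};y_S)$ is $f(z^i)$ or $f(z)$ accordingly, contrary to the choice of $k$.

Now choose $t^1,\dots,t^m,u^1,\dots,u^m$ independently and uniformly from $(0,1)^n$.
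Replacing one index at a time and using the claim, we see that for each $\phi\in\Theta$ and each permutation $\pi$,
\[
\bigl|\phi(x_{t^{\pi(1)}};x_{t^{\pi(2)}},\dots,x_{t^{\pi(m)}})-\phi(x_{u^1};x_{u^2},\dots,x_{u^m})\bigr|\le 4m\gamma
\]
with probability at least $1-m\tau$.
With positive probability, all these inequalities hold and the $t^i$ differ pairwise in every coordinate.
Then $(x_{t^1},\dots,x_{t^m})$ contradicts \eqref{eq_asym}.
\end{proof}

\section{Grids}\label{sec_grids}
Fix $\Theta$ and $\eta$ from Proposition \ref{prop_influence}, for $\rho=\varepsilon/2$.

\begin{defn}
A \emph{system of length $n$} consists of $n$ mutually indiscernible $\Q$-indexed sequences and an element $x$, thick over them, which has in each of them a jump of size at least $\eta$ for some formula of $\Theta$.
\end{defn}

By NIP, the lengths of systems are bounded.
Let $n$ be the greatest length.

\begin{lem}\label{lem_long}
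We have $n\ge1$, and there is a system of length $n$ in which one of the jumps has size $3\eta$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem_array}, with $I=(0,1)$, to a system of length $n$.
If $n=0$, apply it instead to one constant sequence and a thick element.
Distinct entries $x_t$ are at distance at least $\varepsilon/2$, so we can take $\phi$, $t^1,\dots,t^m$, $j$ and $i$ from Proposition \ref{prop_influence}.
Write $t=t^1$.

For $l\ne j$, choose an open interval $I_l$ around $t_l$ that avoids $t^2_l,\dots,t^m_l$, and restrict $\tilde S^l$ to $I_l\setminus\{t_l\}$.
Choose an open interval $I_j$ around $t_j$ that avoids $t^k_j$ for all $k\ne1,i$.
In place of $\tilde S^j$, take the sequence indexed by $v\in I_j\setminus\{t_j\}$ whose $v$th term is $(x_{t^2},\dots,x_{t^m})$, with the $j$th coordinate of $t^i$ changed to $v$.

These sequences are mutually indiscernible because the array is indiscernible, and $x_t$ is thick over them by Lemma \ref{lem_array}(3).
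It keeps its jumps for $l\ne j$.
On the new sequence, $\phi(x_t;\cdot)$ takes one value for $v<t_j$ and another for $v>t_j$, and these differ by more than $3\eta$.
Reversing this sequence if needed and passing to countable subsequences, we get the required system.
If $n$ were $0$, this system would have length $1$, which is impossible.
\end{proof}

Fix such a system $(S^0,\dots,S^{n-1};x_*)$, where $x_*$ has a $(\theta,a,a+3\eta)$-jump in $S^0$.
Remove from $S^0$ an initial segment $A^-$ and a final segment $A^+$, both of order type $\Q$ and bounded away from the jump.
We continue to write $S^0$ for the remaining part, again of order type $\Q$, and we put $A=A^-\cup A^+$.
Let
\[
r=a+\eta,\qquad s=a+2\eta .
\]
We say that $x$ is \emph{after} $y$ if $\theta(x;y)\le r$, and \emph{before} $y$ if $\theta(x;y)\ge s$.
Put $(\phi_0,r_0,s_0)=(\theta,r,s)$, and for $1\le\alpha<n$, let $(\phi_\alpha,r_\alpha,s_\alpha)$ be the jump of $x_*$ in $S^\alpha$.

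The maximality of $n$ rules out the values between $r$ and $s$.

\begin{lem}\label{lem_sharp}
Let $(R^0,\dots,R^{n-1})\equiv_A(S^0,\dots,S^{n-1})$ and $x\equiv_A x_*$, with $x$ thick over $AR^0\dots R^{n-1}$.
Suppose that $x$ has a $(\phi_\alpha,r_\alpha,s_\alpha)$-jump in $R^\alpha$ for $1\le\alpha<n$, and that $\theta(x;\cdot)$ is constant on $R^0$.
Then $x$ is before every term of $R^0$, or after every term of $R^0$.
\end{lem}
\begin{proof}
Otherwise the constant value lies strictly between $r$ and $s$.
Split $R^0$ at a gap as $R^-+R^+$.
The sequences $A^-+R^-$, $R^++A^+$, $R^1,\dots,R^{n-1}$ are mutually indiscernible.
As $\theta(x;\cdot)$ is at most $a$ on $A^-$ and at least $a+3\eta$ on $A^+$, the element $x$ has a $\theta$-jump of size at least $\eta$ in each of the first two.
This is a system of length $n+1$.
\end{proof}

We next add all the remaining directions, however small their jumps.
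Consider lists $(\phi_\alpha,r_\alpha,s_\alpha)_{\alpha<\mu}$ that begin with the $n$ triples above.
In the later triples, we require $r_\alpha<s_\alpha$ to be rational and $\phi_\alpha$ to come from a fixed dense set of $|T|$ formulas.
A \emph{realization} of such a list consists of an element $x\equiv_Ax_*$ and $\Q$-indexed sequences $(R^\alpha:\alpha<\mu)$ such that
\begin{itemize}
\item the $R^\alpha$ are mutually indiscernible over $A$,
\item $(R^0,\dots,R^{n-1})\equiv_A(S^0,\dots,S^{n-1})$,
\item $x$ is thick over $A\cup\bigcup_\alpha R^\alpha$, and
\item $x$ has a $(\phi_\alpha,r_\alpha,s_\alpha)$-jump in $R^\alpha$ for each $\alpha$.
\end{itemize}
We may always put the jumps at one fixed gap of $\Q$, and then these conditions are closed.
So the union of a chain of realizable lists is realizable.
By NIP, no triple occurs infinitely often in a realizable list, so its length is less than $|T|^+$.
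We fix a realizable list that has no realizable proper extension.

\begin{lem}\label{lem_max}
Let $x$ and $R=(R^\alpha:\alpha<\mu)$ realize this list.
Let $Z$ be a $\Q$-indexed sequence such that $Z$ and the $R^\alpha$ are mutually indiscernible over $A$, and $x$ is thick over $ARZ$.
Then $Z$ is indiscernible over $Ax$.
\end{lem}
\begin{proof}
Let $\bar z$ and $\bar z'$ be increasing tuples from $Z$ of the same length.
From the parts of $Z$ below and above both tuples, extract $\Q$-indexed sequences $Z_1$ and $Z_2$ that are mutually indiscernible over $ARx\bar z\bar z'$.
Then $Z_1+Z_2$ and the $R^\alpha$ are mutually indiscernible over $A$, and $x$ is thick over $ARZ_1Z_2$.
Both $Z_1+\bar z+Z_2$ and $Z_1+\bar z'+Z_2$ are indiscernible.

If $Z_1+Z_2$ is indiscernible over $Ax$, then $\bar z\equiv_{Ax}\bar z'$ by Lemma \ref{lem_insert}, as required.
If it is not, then moving a single term from $Z_1$ to $Z_2$ changes the type of some increasing tuple over $Ax$.
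So there are finite tuples $\bar a$ from $A$, $\bar c$ from $Z_1$ and $\bar e$ from $Z_2$, and a formula $\psi$ in our dense set, such that $\psi(x;\bar a,\bar c,z,\bar e)$ takes one value for $z\in Z_1$ above $\bar c$, and another for $z\in Z_2$ below $\bar e$.
The tuples $(\bar a,\bar c,z,\bar e)$, restricted to the coordinates that $\psi$ uses, form a sequence in which $x$ has a jump, after reversing it if needed.
This realizes a longer list, a contradiction.
\end{proof}

Take a realization of the list, with all jumps at the same gap.
Apply Lemma \ref{lem_array} over $A$, with $I=\Q$, to two sequences: $R^0$, and the sequence whose $j$th term is $(R^\alpha_j:1\le\alpha<\mu)$.
We get an array with entries $(x_{ij},y_i,w_j)$.

\begin{defn}
A \emph{grid} is an array $\bigl((x_{ij},y_i,w_j):i\in I,\ j\in J\bigr)$, with $I\cong J\cong\Q$, that has the same type over $A$ as this array.
We call $I$ its \emph{rows}, $J$ its \emph{columns}, and the $x_{ij}$ its \emph{points}.

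An element $x$ \emph{fills} a gap of the rows and a gap of the columns if the grid extends to one with a new row and a new column at these gaps, whose common point is $x$.
\end{defn}

In a grid, $x_{ij}$ is after $y_{i'}$ for $i'<i$, and before $y_{i'}$ for $i'>i$.
It has the other jumps of the list at $j$, in the components of $(w_{j'}:j'\neq j)$.
By compactness, new rows and columns can be inserted at any gaps.
The elements that fill a given pair of gaps of $G$ are the realizations of one complete type over $AG$, and they are thick over $AG$ by Lemma \ref{lem_array}(3).

\begin{lem}\label{lem_determined}
Let $G$ be a grid that is indiscernible over $AD$.
\begin{enumerate}
\item Any grid obtained by inserting rows and columns at gaps of $G$ is indiscernible over $AD$.
\item An element that fills a pair of gaps of $G$ has the same type over $AD$ as the points of $G$, and these points are thick over $AD$.
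\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply Lemma \ref{lem_insert}(1) to the sequence of rows, restricted to the old columns, and then to the sequence of columns.
The first claim of (2) follows.
The second holds because infinitely many elements at pairwise distance at least $\varepsilon$ fill the same gaps.
\end{proof}

The next lemma is the purpose of the two maximality arguments.
It says that the value of the single formula $\theta$ locates a thick element completely.

\begin{lem}\label{lem_fill}
Let $G$ be a grid with rows $I^-+K+I^+$, each part of order type $\Q$, and let $c$ be a gap of its columns.
Suppose that $x$ fills the gaps $(I^-\mid I^+)$ and $c$ of the subgrid with rows $I^-+I^+$, that $x$ is thick over $AG$, and that $\theta(x;y_k)$ is constant for $k\in K$.
Then one of the following holds:
\begin{enumerate}
\item $x$ is before every $y_k$, and fills the gaps $(I^-\mid K+I^+)$ and $c$ of $G$;
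\item $x$ is after every $y_k$, and fills the gaps $(I^-+K\mid I^+)$ and $c$ of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem_sharp} to $(y_k:k\in K)$ and the first $n-1$ components of $(w_j)$.
It shows that $x$ is before every $y_k$ or after every $y_k$.
The two cases are symmetric, so assume the second.

It suffices to show that the sequence of rows $I^-+K$ is indiscernible over $Ax$ and the rows $I^+$.
Indeed, an element filling $(I^-+K\mid I^+)$ and $c$ has this property too, and it has the same type as $x$ over $A$ and the rows $I^-+I^+$.
It then has the same type as $x$ over $AG$.

Fix finitely many rows and columns, among which we wish to check this.
Choose a final segment $K_*$ of $K$, an initial segment $I_*$ of $I^+$, and an interval $J_*$ of columns around $c$, all with gaps as their new endpoints, that avoid the fixed rows and columns.
Let $Z$ be the sequence of rows in $I^-+(K\setminus K_*)$, with the rows in $I^+\setminus I_*$ appended to every term, all restricted to the columns outside $J_*$.
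The three sequences
\[
Z,\qquad (y_i:i\in K_*+I_*),\qquad (w_j:j\in J_*)
\]
are mutually indiscernible over $A$.
By Lemma \ref{lem_insert}(2), this remains true when the third is separated into its components.
The second sequence and these components, together with $x$, realize our maximal list.
As $x$ is thick over $AG$, Lemma \ref{lem_max} shows that $Z$ is indiscernible over $Ax$, which is what we needed.
\end{proof}

\section{Interval Orders}\label{sec_orders}
Fix a grid $O$ with rows $I^-+I^+$ and columns $J=J^-+J^+$, each of the four parts having order type $\Q$.

\begin{defn}
A \emph{strip} is a grid $G_K$ obtained from $O$ by inserting rows $K\cong\Q$ between $I^-$ and $I^+$.
We often denote it by $K$.

A \emph{box} is the subgrid $U\times V$ of a grid obtained from $O$ by inserting rows $U\cong\Q$ between $I^-$ and $I^+$, and columns $V\cong\Q$ between $J^-$ and $J^+$.
A box is \emph{before} a strip $K$ if each of its points is before every $y_k$ with $k\in K$.
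We define \emph{after} in the same way.
\end{defn}

\begin{prop}\label{prop_cross}
There are no boxes $\beta,\beta'$ and strips $K,K'$ such that $\beta$ is before $K$ and after $K'$, while $\beta'$ is after $K$ and before $K'$.
\end{prop}
\begin{proof}
Suppose there are.
By extraction, we may assume that the whole configuration, including $O$, is indiscernible over $A$ with respect to its ten index orders: $I^\pm$, $J^\pm$, $K$, $K'$, and the rows and columns of the two boxes.
We first locate some of its points, and then use them to make $\theta$ alternate.

Split $J^+$ at two gaps as $J_1+V_0+J_2$.
Let $\gamma$ be the subgrid $K\times V_0$ of $G_K$, and let $G'$ be $G_{K'}$ with the columns $V_0$ removed.
Then $\gamma$ is indiscernible over $AG'$, so its points are thick over $AG'$ by Lemma \ref{lem_determined}.
They fill the gaps $(I^-\mid I^+)$ and $(J^-+J_1\mid J_2)$ of $O$ with the columns $V_0$ removed.
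By Lemma \ref{lem_fill}, $\gamma$ is before $K'$ or after $K'$.
Reversing the order of the rows exchanges ``before'' with ``after'', and the role of $\beta$ with that of $\beta'$.
Everything we use about grids is symmetric under this reversal, so we may assume that $\gamma$ is before $K'$.
Thus
\begin{enumerate}
\item[(i)] the points of $\gamma$ fill $(I^-\mid K'+I^+)$ and $(J^-+J_1\mid J_2)$ in $G'$.
\end{enumerate}
Let $x$ be a point of $\beta$.
As $\beta$ is indiscernible over $AG_KG_{K'}$, the same two lemmas give
\begin{enumerate}
\item[(ii)] $x$ fills $(I^-\mid K+I^+)$ and $(J^-\mid J^+)$ in $G_K$,
\item[(iii)] $x$ fills $(I^-+K'\mid I^+)$ and $(J^-\mid J^+)$ in $G_{K'}$.
\end{enumerate}
So $x$ precedes $\gamma$ in an extension of $G_K$, but follows it as seen from $K'$.

Call a sequence of points of a grid \emph{diagonal} if both of its indices increase.
Diagonal sequences are indiscernible, and those of a given length all have the same type over $A$.
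For each $m$, we will construct a tuple $\bar x=(x_1,\dots,x_{2m})$, a parameter $y$, and a grid $H$ whose rows are split at a gap as $H^-+H^+$, such that
\begin{enumerate}
\item[(a)] $H$ is indiscernible over $A\bar x$, and $\bar x$ followed by any diagonal sequence of $H$ has the type of a diagonal sequence over $A$;
\item[(b)] $x_l$ is before $y$ for odd $l$, and after $y$ for even $l$;
\item[(c)] the points of $H$ in the rows $H^-$ are before $y$, and those in the rows $H^+$ are after $y$.
\end{enumerate}
By (a) and (b), $\theta(\cdot;y)$ will alternate arbitrarily often along indiscernible sequences, contradicting Fact \ref{fact_nip}.
For $m=0$, remove a row $i$ from any grid and take $y=y_i$.

Suppose we have $\bar x$, $y$ and $H$.
By extraction, we may assume that the subgrid with rows $H^-$ and the subgrid with rows $H^+$ are each indiscernible over $Ay$.
Split $K'$ at a gap as $K'_1+K'_2$.
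All grids have the same type over $A$, so after moving our configuration by an automorphism over $A$, we may assume that
\[
G_{K'}=H,\qquad H^-=I^-+K'_1,\qquad H^+=K'_2+I^+ .
\]
By (iii), $x$ fills a pair of gaps of the subgrid with rows $H^+$.
So $x$ is after $y$, by Lemma \ref{lem_determined}(2).
In the same way, (i) shows that the points of $\gamma$ are before $y$.

By (ii), $G_K$ extends to a grid $G^*$ with one new row and one new column, whose common point is $x$.
This grid is obtained by inserting rows and columns at gaps of $O$, and $O$ is a subgrid of $H$.
By Lemma \ref{lem_determined}(1), $G^*$ is indiscernible over $A\bar x$, and so (a) holds with $G^*$ in place of $H$.

Let $x_{2m+1}$ be a point of $O$ with indices in $I^-\times J^-$, and let $x_{2m+2}=x$.
These are before and after $y$ respectively.
For the new $H$, take the subgrid of $G^*$ with rows $K+I^+$ and columns $V_0$, split between $K$ and $I^+$.
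In $G^*$, both indices increase from $x_{2m+1}$ to $x_{2m+2}$, and from $x_{2m+2}$ to any point of this subgrid, which gives (a).
Its points in the rows $K$ are those of $\gamma$, so they are before $y$.
Its points in the rows $I^+$ lie in the old $H^+$, so they are after $y$.
This gives (c), and completes the induction.
\end{proof}

\begin{defn}
An \emph{interval order} on a set $X$ is an irreflexive relation $\ll$ such that
\begin{equation}\label{eq_io}
a\ll b\ \text{ and }\ c\ll e\quad\text{imply}\quad a\ll e\ \text{ or }\ c\ll b .
\end{equation}
A theory \emph{has an interval order over $D$} if there is an interval order with an infinite chain such that $X$ and $\ll$ are both type-definable over $D$.
The elements of $X$ may be infinite tuples.
\end{defn}

Interval orders are transitive, by \eqref{eq_io} with $c=b$.
Condition \eqref{eq_io} says that the sets $\{a:a\ll b\}$, for $b\in X$, are linearly ordered by inclusion.

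\begin{thm}\label{thm_order}
$T$ has an interval order over $AO$.
\end{thm}
\begin{proof}
Let $X$ be the set of strips whose inserted rows are indexed by $\Q$, and fix gaps $c_0<c_1$ of $\Q$.
A box is \emph{at $c_1$ in} $e\in X$ if it is obtained by extending $e$, with its rows inserted at $c_1$.
A strip is \emph{at $c_0$ in} $e$ if it is obtained by inserting rows into $e$ at $c_0$ and then discarding the rows $\Q$.
Put $e\ll e'$ if some box at $c_1$ in $e$ is before some strip at $c_0$ in $e'$.
Both $X$ and $\ll$ are type-definable over $AO$, as projections of type-definable sets are type-definable.

Let $x$ be a point of a box at $c_1$ in $e$.
The sequence of those $y_i$ in $e$ that precede $c_1$ is indiscernible over $x$, and $x$ is after all of them.
By Lemma \ref{lem_insert}(1), $x$ is also after any $y_k$ inserted at $c_0$.
As $r<s$, it is not before $y_k$, so $\ll$ is irreflexive.
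For an infinite chain, insert $\omega$ successive copies of $\Q$ into the rows of $O$.
The resulting strips are increasing, as witnessed inside one further extension of this grid.

Finally, suppose $e_1\ll e_1'$ and $e_2\ll e_2'$, witnessed by boxes $\beta_1,\beta_2$ and strips $K_1,K_2$.
By extraction, we may assume that the witnesses are indiscernible over $Ae_1e_1'e_2e_2'$ with respect to their six new index orders.
Then $\beta_1$ is indiscernible over $AG_{K_2}$, so by Lemmas \ref{lem_determined} and \ref{lem_fill}, it is before or after $K_2$.
Likewise, $\beta_2$ is before or after $K_1$.
By Proposition \ref{prop_cross}, they cannot both be after.
Hence $e_1\ll e_2'$ or $e_2\ll e_1'$.
\end{proof}

The parameters can be reduced to a finite set, in any theory.

\begin{lem}\label{lem_finite}
A theory that has an interval order over some set has one over a finite set, on countable tuples.
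\end{lem}
\begin{proof}
Let $\ll$ be the given order, viewed as a closed set of types of pairs.
It has a basis of closed neighborhoods, each given by a single condition in finitely many variables and parameters.
There are no $a,b,c,e$, distinct or not, with $a\ll b\ll c\ll e\ll a$.
By compactness, some such neighborhood $Q$ also has no closed walk of length four.
By compactness and \eqref{eq_io}, there is another such neighborhood $P$ for which
\[
P(a,b)\wedge P(c,e)\quad\text{implies}\quad Q(a,e)\vee Q(c,b).
\]
Keep only the variables and parameters that occur in $P$ and $Q$.
Let $X'$ be the set of sequences $(a_i:i\in\Z)$ with $P(a_i,a_j)$ for all $i<j$.
For $a,b\in X'$, put $a\ll'b$ if $Q(a_i,b_j)$ for all $i$ and $j$.

This relation is irreflexive, since $Q(a_0,a_0)$ would give a closed walk of length four.
Successive $\Z$-blocks of a long $\ll$-chain form an infinite $\ll'$-chain.
Suppose $a\ll'b$ and $c\ll'e$, but $Q(a_i,e_j)$ and $Q(c_k,b_l)$ both fail.
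From $P(a_i,a_{i+1})$ and $P(e_{j-1},e_j)$ we get $Q(e_{j-1},a_{i+1})$, and similarly $Q(b_{l-1},c_{k+1})$.
Then $a_{i+1},b_{l-1},c_{k+1},e_{j-1}$ is a closed walk in $Q$, a contradiction.
\end{proof}

\section{Dual Linear Continua}\label{sec_dlc}
Let $L$ be a linear continuum with endpoints, that is, a compact connected linear order with more than one point.
Let $M_L$ be the set of continuous nondecreasing surjections $L\to[0,1]$, with the sup metric.
For $\alpha\in[0,2]$, define
\[
\phi_\alpha(f,g)=f(z),\qquad\text{where $z\in L$ is any point with } f(z)+g(z)=\alpha .
\]
These predicates generate the structure of the \emph{dual linear continuum} \cite[Section 4.2]{AB}.
They are $1$-Lipschitz in $\alpha$, and the metric is $\max_\alpha|2\phi_\alpha(f,g)-\alpha|$, so it is a uniform limit of continuous combinations of them.

\begin{defn}
A theory \emph{interprets a dual linear continuum over $D$} if there are a $D$-type-definable set $Y$ of possibly infinite tuples, a linear continuum $L$ with endpoints, and a surjection $a\mapsto F_a$ from $Y$ onto $M_L$, such that each function $\phi_\alpha(F_a,F_b)$ is the restriction to $Y^2$ of a $D$-definable predicate.
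\end{defn}

Thus $M_L$ is the quotient of $Y$ by a relatively definable pseudometric, and all of its structure is definable from the ambient theory.

\begin{prop}\label{prop_equiv}
A theory interprets a dual linear continuum over $D$ if and only if it has an interval order over $D$.
If the order is on countable tuples, then $Y$ can be taken to consist of countable tuples.
\end{prop}
\begin{proof}
In $M_L$, the condition $\phi_1(f,g)=1$ says that $f(z)=1$ and $g(z)=0$ for some $z$.
This is an interval order with an infinite chain, and it pulls back to $Y$.

Conversely, let $(X,\ll)$ be an interval order over $D$.
Write $\Q_0=\Q\cap(0,1)$, and let $Y$ be the set of $\ll$-increasing sequences $a=(a_q:q\in\Q_0)$.
It is type-definable over $D$, and nonempty by compactness.
For $e\in X$, define $z_e\in[0,1]^Y$ by
\[
z_e(a)=\sup\{q:a_q\ll e\},\qquad\text{where }\sup\emptyset=0 .
\]
By \eqref{eq_io}, the $z_e$ form a chain in the product order.
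Its closure $L$ is a compact chain, so its subspace topology is its order topology.
Let $F_a:L\to[0,1]$ be the $a$th coordinate.
It is continuous and nondecreasing, and it is surjective because $F_a(z_{a_q})=q$.
If $z<z'$ in $L$, then $F_a(z)<F_a(z')$ for some $a$, and a point where $F_a$ takes an intermediate value lies between them.
So $L$ is a linear continuum with endpoints, and $F_a\in M_L$.

For $a,b\in Y$ and $p,q\in\Q_0$, we claim:
\begin{enumerate}
\item if $F_a(z)>p$ and $F_b(z)<q$ for some $z\in L$, then $a_p\ll b_q$;
\item if $F_a(z)<p$ and $F_b(z)>q$ for some $z\in L$, then $a_p\not\ll b_q$.
\end{enumerate}
The inequalities are strict, so we may assume $z=z_e$.
In (1), we have $a_p\ll e$, and $b_{q'}\not\ll e$ for some $q'<q$.
Applying \eqref{eq_io} to $a_p\ll e$ and $b_{q'}\ll b_q$ gives $a_p\ll b_q$.
In (2), we have $b_q\ll e$ and $a_p\not\ll e$, so the claim follows by transitivity.

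It follows that for $\max(0,\alpha-1)\le u\le\min(1,\alpha)$,
\[
\phi_\alpha(F_a,F_b)\ge u\iff a_p\ll b_q\ \text{ for all $p,q\in\Q_0$ with } p<u \text{ and } q>\alpha-u .
\]
This condition is type-definable over $D$.
So is $\phi_\alpha(F_a,F_b)\le u$, which is equivalent to $\phi_\alpha(F_b,F_a)\ge\alpha-u$.
Hence $\phi_\alpha(F_a,F_b)$ is a continuous function of $\tp(a,b/D)$ on $Y^2$, and it extends to a $D$-definable predicate.

It remains to prove surjectivity.
Fix $g\in M_L$ and $N\ge1$, and choose $z_0<\dots<z_N$ in $L$ with $g(z_k)=k/N$, where $z_0$ and $z_N$ are the endpoints.
For $1\le k\le N$, choose $b^k\in Y$ and $p_k,q_k\in\Q_0$ with
\[
F_{b^k}(z_{k-1})<p_k<q_k<F_{b^k}(z_k).
\]
For $q\in\Q_0\cap(\frac{k-1}N,\frac kN]$, let $a_q$ run in increasing order through some of the terms $b^k_p$ with $p_k<p<q_k$.
By (1), applied at the points $z_k$, terms from earlier blocks precede terms from later blocks, so $a\in Y$.
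Let $0<k<N$.
If $z_e$ is close enough to $z_k$ in the coordinates $b^1,\dots,b^N$, then $a_q\ll e$ holds exactly for $q$ in the first $k$ blocks.
So $F_a(z_k)=k/N$, and this also holds at the endpoints.
By monotonicity, $F_a$ is within $1/N$ of $g$.
Thus the image of $Y$ is dense in $M_L$.
It is complete by saturation, since the pulled-back metric is relatively definable, so it is all of $M_L$.
\end{proof}

\begin{thm}\label{thm_main}
Every complete distal theory in continuous logic with a noncompact sort interprets a dual linear continuum over a finite set, on countable tuples.
\end{thm}
\begin{proof}
Combine Theorem \ref{thm_order}, Lemma \ref{lem_finite} and Proposition \ref{prop_equiv}.
\end{proof}

The automorphism group of $M_{[0,1]}$ is the group $\mathrm{Hom}^+([0,1])$ of increasing homeomorphisms of the interval \cite{no_trans}.
The theorem shows that this group is involved in the automorphism groups of the other separably categorical examples.

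\begin{cor}
Let $M$ be a separable, $\aleph_0$-categorical, noncompact distal metric structure in a countable language.
Then there are a finite tuple $c$ in $M$ and a nontrivial continuous homomorphism $\Aut(M/c)\to\mathrm{Hom}^+([0,1])$.
\end{cor}
\begin{proof}
Let $Y$ and $L$ be constructed as above, over a finite tuple $c$.
From a long $c$-indiscernible $\ll$-chain, we get $a\in Y$ and an automorphism $\sigma$ of the monster model over $c$ with $F_{\sigma a}\ne F_a$.
Some separable elementary submodel contains $c$ and $a$ and is invariant under $\sigma^{\pm1}$.
By categoricity, we may assume that it is $M$.

Let $L_0$ be the projection of $L$ to $[0,1]^{Y(M)}$.
It is a compact connected chain with more than one point.
It is metrizable, because $\{F_b:b\in Y(M)\}$ is separable in the sup metric, so it is order isomorphic to $[0,1]$.
Automorphisms of $M$ over $c$ extend to the monster model, so they permute the coordinates in a way that preserves $L_0$ and its order.
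For each $b\in Y(M)$, the map $g\mapsto F_{gb}$ is continuous into the sup metric, so this action is continuous.
It is nontrivial because of $\sigma$.
\end{proof}

\section{Nonexamples}\label{sec_non}
In discrete logic, NIP and instability are enough to produce a linear order.
Randomizations show that this is not so in continuous logic.

We use two properties of the randomization $T^R$ of a theory $T$, from \cite{random09,randvar}.
First, every formula is a uniform limit of continuous combinations of expectations of random variables that are computed pointwise from its arguments.
Second, given a finite partition of the underlying atomless probability space, we can glue together tuples, using one on each piece.
Suppose the partition is independent from a set $D$ and from these tuples.
Then each such expectation over $D$, evaluated at the glued tuple, is the weighted average of its values at the given tuples.
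So the type of the glued tuple over $D$ depends only on the types of the given tuples and their weights, and it is continuous in the weights.

\begin{prop}\label{prop_random}
No randomization $T^R$ interprets a dual linear continuum, over any set of parameters.
\end{prop}
\begin{proof}
Otherwise, by Proposition \ref{prop_equiv}, $T^R$ has an interval order over some $D$.
Take a $D$-indiscernible chain $a_1\ll a_2\ll a_3\ll a_4\ll\cdots$.
For $\lambda\in[0,1]$, let $p_\lambda$ be the type over $D$ obtained by gluing $(a_1,a_2)$ with weight $\lambda$ to $(a_2,a_1)$ with weight $1-\lambda$, along an independent partition.
Then $p_1$ satisfies $\ll$, and $p_0$ does not.

Suppose that $p_\lambda$ satisfies $\ll$.
Take an independent partition with weights $\lambda/2$, $\lambda/2$ and $1-\lambda$, and let $(a,b,c,e)$ be equal on its three pieces to
\[
(a_1,a_2,a_3,a_4),\qquad(a_3,a_4,a_1,a_2),\qquad(a_3,a_1,a_4,a_2).
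\]
Then $(a,b)$ and $(c,e)$ realize $p_\lambda$, while $(a,e)$ and $(c,b)$ realize $p_{\lambda/2}$.
By \eqref{eq_io}, $p_{\lambda/2}$ satisfies $\ll$.
So $p_{2^{-k}}$ satisfies $\ll$ for every $k$.
As $\ll$ is closed, so does $p_0$, a contradiction.
\end{proof}

The randomization of the theory of dense linear orders is unstable, and it is NIP by \cite{randomVC}.
Hence there is an unstable NIP metric theory with no type-definable interval order having an infinite chain, and in particular with no infinite type-definable strict linear order.

We close with a consequence of Section \ref{sec_conc} for distal expansions.

\begin{cor}\label{cor_hamming}
Let $M$ be a metric structure, and let $\rho>0$.
Suppose that for each $\delta>0$ there is $n$ such that for every $N$, some map $F:\{1,\dots,N\}^n\to M$ satisfies
\begin{itemize}
\item $d(F(t),F(u))\le\delta$ whenever $t$ and $u$ differ in one coordinate, and
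\item $d(F(t),F(u))\ge\rho$ whenever $t$ and $u$ differ in every coordinate.
\end{itemize}
Then $M$ has no distal expansion.
\end{cor}
\begin{proof}
In a distal expansion, take $\Theta$ and $\eta$ from Proposition \ref{prop_influence}.
Choose $\delta$ so that each formula in $\Theta$ changes by at most $3\eta$ when one argument moves by at most $\delta$.
From the maps $F$, extract an indiscernible array with the same two properties.
Exchanging $t^1_j$ with an adjacent $t^i_j$ has the same effect on the arrangement of the indices as moving $t^1_j$ alone past $t^i_j$.
That moves $x_{t^1}$ by at most $\delta$, contradicting the proposition.
\end{proof}

In a Hilbert space with orthonormal vectors $e_{j,i}$, we may take $F(t)=n^{-1/2}\sum_je_{j,t_j}$.
By Dvoretzky's theorem, the hypothesis therefore holds in the unit ball of every infinite-dimensional Banach space.
So the failure of distality for Banach structures, shown in \cite[Section 5]{AB} following Hanson, depends only on the metric of the unit ball.

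\end{document}
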